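# A commutator proof that operator ideals have uncountably many conjugacy classes of Cartan subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltiţă, Patnaik and Weiss proved that every nonzero proper ideal $\mathcal I$ of $B(H)$ has uncountably many conjugacy classes of Cartan subalgebras under the unitaries in $1+\mathcal I$. We deduce this from one commutator of $2\times2$ matrices. The proof uses no compactness, limits, estimates or case distinctions. The same idea gives a short proof of their refinement for two ideals.

## 1. Introduction

Let $H$ be an infinite-dimensional complex Hilbert space. Ideals of $B(H)$ are two-sided and need not be closed. A *Cartan subalgebra* of an ideal $\mathcal I$ is a maximal abelian self-adjoint subalgebra of $\mathcal I$. Write $GL_{\mathcal I}$ for the group of invertible operators in $1+\mathcal I$, and $U_{\mathcal I}$ for its subgroup of unitaries. A *diagonal algebra* is the algebra of all bounded operators that are diagonal in a given orthonormal basis.

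**Theorem A.** *Let $\{0\}\ne\mathcal I\ne B(H)$ be an ideal. There are Cartan subalgebras $\mathcal C_t$ of $\mathcal I$, $t\in\mathbb R$, no two of which are conjugate under $GL_{\mathcal I}$. In particular, $\mathcal I$ has uncountably many $U_{\mathcal I}$-conjugacy classes of Cartan subalgebras.*

**Theorem B.** *Let $\{0\}\neq\mathcal I\subsetneq\mathcal J\subseteq B(H)$ be ideals, and let $\mathcal D$ be a diagonal algebra. There is a family of Cartan subalgebras of $\mathcal J$, indexed by $[0,1]$ and all $U_{\mathcal J}$-conjugate to $\mathcal D\cap\mathcal J$, whose intersections with $\mathcal I$ are Cartan subalgebras of $\mathcal I$ that are pairwise non-conjugate under $GL_{\mathcal I}$.*

### Previous results

De la Harpe [5] observed that the Cartan subalgebras of a Schatten ideal are all conjugate under the full unitary group. Beltiţă, Patnaik and Weiss showed that there are at least two classes under $U_{\mathcal I}$ [2, Prop. 4.12]. They then proved Theorems A and B for separable $H$ and unitary conjugacy. Theorem A is their main result [1, Thm. 4.9], and Theorem B is their refinement [1, Thm. 4.12]. (Numbering follows the arXiv versions.)

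Their proof of Theorem A has three steps.

1. They rotate a basis in infinitely many planes. They bound from below, uniformly over indices and phases, the distance between vectors belonging to two different rotated bases [1, Prop. 3.7].
2. They show that a unitary in $1+\mathcal I$ cannot carry a multiplicity-one operator diagonal in one such basis to an operator diagonal in another [1, Prop. 3.5]. This uses a matching of eigenvectors, Calkin's theorem that $\mathcal I$ consists of compact operators [3], and the fact that compact operators send orthonormal sequences to null sequences.
3. They treat the finite-rank ideal separately, by approximation.

That argument separates classes under all unitaries of the form "identity plus compact". It therefore cannot give Theorem B for proper $\mathcal J$. For Theorem B they use a second argument, based on the normalizer of the diagonal, characteristic sets of ideals, and estimates of singular numbers.

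Loreaux [6] and Chiumiento and Massey [4] later developed the related theory of diagonalizing a single operator by a unitary in $1+\mathcal I$. I know of no proof of either theorem other than those in [1].

### What is new

The contribution is a simpler proof. All three steps above, as well as the normalizer and singular-number arguments, are replaced by one observation:

> If two Cartan subalgebras are conjugate by an element of $1+\mathcal I$, then their commutants commute with each other modulo $\mathcal I$.

We never need to determine what the conjugating operator does to a basis. The extensions to nonseparable $H$ and to non-unitary conjugation come at no cost.

The examples in Theorem A are rotated bases, as in [1]; the new part is the way they are distinguished. The elementary congruence $WAW^{-1}\equiv A \pmod{\mathcal I}$ for $W\in U_{\mathcal I}$ is also used in [1, Thm. 3.10] and [6, Cor. 3.1].

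Section 2 is the entire proof of the main theorem, and it quotes no result from these papers.

## 2. Proof of Theorem A

Write $[A,B]=AB-BA$, and write $\mathcal S'$ for the commutant in $B(H)$ of a set $\mathcal S$. The first lemma is standard.

**Lemma 1.** *If $\mathcal D$ is a diagonal algebra and $\mathcal I\neq\{0\}$ is an ideal, then $\mathcal C=\mathcal D\cap\mathcal I$ is a Cartan subalgebra of $\mathcal I$, and $\mathcal C'=\mathcal D$.*

*Proof.* Every rank-one operator lies in $\mathcal I$: multiply a nonzero element of $\mathcal I$ on both sides by suitable rank-one operators. So $\mathcal C$ contains the projections onto the basis vectors. An operator commuting with all of these is diagonal, so $\mathcal C'=\mathcal D$. Hence $\mathcal C'\cap\mathcal I=\mathcal C$, that is, $\mathcal C$ is maximal abelian in $\mathcal I$. It is self-adjoint because each diagonal $d$ satisfies $d^*=ud$ for some diagonal unitary $u$. ∎

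**Lemma 2.** *Let $\mathcal S,\mathcal T\subseteq B(H)$ with $\mathcal T'$ abelian. If $W\mathcal SW^{-1}=\mathcal T$ for some $W\in GL_{\mathcal I}$, then $[A,B]\in\mathcal I$ for all $A\in\mathcal S'$ and $B\in\mathcal T'$.*

*Proof.* Both $WAW^{-1}$ and $B$ lie in $\mathcal T'$, and $W\equiv W^{-1}\equiv1$ modulo $\mathcal I$. Therefore
$$0=[WAW^{-1},B]\equiv[A,B]\pmod{\mathcal I}.\qquad ∎$$

*Proof of Theorem A.* Write $H$ as an orthogonal sum of copies of $\mathbb C^2$. For $t\in\mathbb R$ put
$$A_t=\bigoplus\begin{pmatrix}1&t\\ t&0\end{pmatrix}.$$
Each block is real symmetric, so $A_t$ lies in a diagonal algebra $\mathcal D_t$. By Lemma 1, $\mathcal C_t=\mathcal D_t\cap\mathcal I$ is a Cartan subalgebra with commutant $\mathcal D_t$. For $s\ne t$, the commutator
$$[A_s,A_t]=(t-s)\bigoplus\begin{pmatrix}0&1\\ -1&0\end{pmatrix}$$
is invertible, so it does not lie in $\mathcal I$. By Lemma 2, $\mathcal C_s$ and $\mathcal C_t$ are not conjugate under $GL_{\mathcal I}$. ∎

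## 3. Proof of Theorem B

We apply Lemma 2 along a curve of self-adjoint unitaries. The curve is the familiar geodesic of the Grassmannian (see [7]), but no geometry is needed.

Split the basis defining $\mathcal D$ into two parts, each of the same cardinality as the whole. Let $S_1,S_2$ be isometries of $H$ onto the closed spans of the two parts. Choose $T\in\mathcal J\setminus\mathcal I$ with $\|T\|\le\frac12$, and put
$$Z=S_1S_1^*-S_2S_2^*\in\mathcal D,\qquad X=S_2TS_1^*-S_1T^*S_2^*.$$
Then
$$Z^2=1,\qquad X^*=-X,\qquad ZX=-XZ,\qquad \|X\|\le1.$$
The polar decomposition $T=V|T|$ gives $T^*=V^*TV^*\in\mathcal J$, so $X\in\mathcal J$. Since $S_2^*XS_1=T$, we have $X\notin\mathcal I$.

For $t\in[0,1]$ let $U_t=e^{tX/2}$ and $\mathcal D_t=U_t\mathcal DU_t^*$. The power series shows that $U_t-1$ is $X$ times a bounded operator, so $U_t\in U_{\mathcal J}$. By Lemma 1, the algebras
$$\mathcal D_t\cap\mathcal J=U_t(\mathcal D\cap\mathcal J)U_t^*$$
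are Cartan subalgebras of $\mathcal J$. By the same lemma, their intersections $\mathcal D_t\cap\mathcal I$ with $\mathcal I$ are Cartan subalgebras of $\mathcal I$, with commutants $\mathcal D_t$.

Since $Z$ anticommutes with $X$, the element $Z_t=U_tZU_t^*$ of $\mathcal D_t$ equals $e^{tX}Z$, and $Z_sZ_t=e^{(s-t)X}$. Let $s\ne t$ and $N=(s-t)X$, so that $N\notin\mathcal I$ and $\|N\|\le 1$. Then
$$[Z_s,Z_t]=e^{N}-e^{-N}=2N\Bigl(1+\frac{N^2}{3!}+\frac{N^4}{5!}+\cdots\Bigr).$$
The factor in parentheses is invertible, because its distance from $1$ is at most $\sinh(1)-1<1$. Hence $[Z_s,Z_t]\notin\mathcal I$. By Lemma 2, $\mathcal D_s\cap\mathcal I$ and $\mathcal D_t\cap\mathcal I$ are not conjugate under $GL_{\mathcal I}$. ∎

## 4. Two consequences

### The exact number of classes

The next statement contains [1, Cor. 4.13]. It is the only place where we use compactness.

**Corollary 3.** *Let $H$ be separable and let $\{0\}\ne\mathcal I\ne B(H)$ be an ideal.*

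*(a) There are exactly $2^{\aleph_0}$ conjugacy classes of Cartan subalgebras of $\mathcal I$ under $U_{\mathcal I}$.*

*(b) Let $\mathcal J$ be an ideal with $\mathcal I\subsetneq\mathcal J\ne B(H)$, and let $\mathcal O$ be any $U_{\mathcal J}$-conjugacy class of Cartan subalgebras of $\mathcal J$. Then $\{\mathcal C\cap\mathcal I:\mathcal C\in\mathcal O\}$ is the union of exactly $2^{\aleph_0}$ classes under $U_{\mathcal I}$.*

*Proof.* On a separable space, every ideal other than $B(H)$ consists of compact operators [3]. A Cartan subalgebra of such an ideal is thus a commuting family of compact normal operators. By the spectral theorem it lies in a diagonal algebra $\mathcal D$, and by maximality it is the intersection of $\mathcal D$ with the ideal.

There are only $2^{\aleph_0}$ orthonormal bases of $H$, which gives both upper bounds. Theorem A gives the lower bound in (a). The set in (b) is $U_{\mathcal I}$-invariant, and $\mathcal O$ is the class of some $\mathcal D\cap\mathcal J$, so Theorem B gives the lower bound there. ∎

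### Orthogonal and symplectic Lie algebras

The introduction of [1] also raises the conjugacy problem for the other classical Lie algebras of operators. There a Cartan subalgebra means a maximal abelian self-adjoint Lie subalgebra. The proof in Section 2 applies directly to the complex orthogonal and symplectic cases.

Let $K$ be an infinite orthogonal sum of copies of $\mathbb C^2$, and let $a^\top$ denote the transpose of $a\in B(K)$ in the standard basis. The symplectic ($+$) and orthogonal ($-$) Lie algebras on $H=K\oplus K$ are
$$\mathfrak g^\pm=\left\{\begin{pmatrix}a&b\\ c&-a^\top\end{pmatrix}: a,b,c\in B(K),\ b^\top=\pm b,\ c^\top=\pm c\right\}.$$
Both are closed under adjoints.

**Corollary 4.** *For every ideal $\{0\}\neq\mathcal I\ne B(H)$, the Lie algebra $\mathfrak g^\pm\cap\mathcal I$ has continuum many Cartan subalgebras that are pairwise non-conjugate under $GL_{\mathcal I}$.*

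*Proof.* Take $A_t\in\mathcal D_t\subseteq B(K)$ as in Section 2, using real eigenvectors. Put
$$\mathfrak h_t=(\mathcal D_t\oplus\mathcal D_t)\cap\mathfrak g^\pm\cap\mathcal I.$$
This is abelian and self-adjoint. If $p$ is the projection onto one of the chosen eigenvectors, then $p^\top=p$, so $q=p\oplus(-p)$ lies in $\mathfrak h_t$.

An operator commuting with $q$ commutes with $\frac12(q^2+q)=p\oplus0$ and with $\frac12(q^2-q)=0\oplus p$. Hence $\mathfrak h_t'=\mathcal D_t\oplus\mathcal D_t$, and so $\mathfrak h_t$ is maximal abelian in $\mathfrak g^\pm\cap\mathcal I$. For $s\ne t$ the commutator $[A_s\oplus A_s,\,A_t\oplus A_t]$ is invertible, and Lemma 2 applies. ∎

## References

[1] D. Beltiţă, S. Patnaik, G. Weiss, *Cartan subalgebras of operator ideals*, Indiana Univ. Math. J. 65 (2016), 1–37. arXiv:1408.4897.

[2] D. Beltiţă, S. Patnaik, G. Weiss, *Interplay between algebraic groups, Lie algebras and operator ideals*, in: The Varied Landscape of Operator Theory, Theta, Bucharest, 2014, 77–97. arXiv:1303.4842.

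[3] J. W. Calkin, *Two-sided ideals and congruences in the ring of bounded operators in Hilbert space*, Ann. of Math. (2) 42 (1941), 839–873.

[4] E. Chiumiento, P. Massey, *On restricted diagonalization*, J. Funct. Anal. 282 (2022). arXiv:2106.06612.

[5] P. de la Harpe, *Classical Banach-Lie Algebras and Banach-Lie Groups of Operators in Hilbert Space*, Lecture Notes in Mathematics 285, Springer, 1972.

[6] J. Loreaux, *Restricted diagonalization of finite spectrum normal operators and a theorem of Arveson*, J. Operator Theory 81 (2019). arXiv:1712.06554.

[7] H. Porta, L. Recht, *Minimality of geodesics in Grassmann manifolds*, Proc. Amer. Math. Soc. 100 (1987), 464–466.
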